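# Higgs reheating and relic gravitons beyond the Born approximation, for an arbitrary rapid transition to kination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate, to all orders in the curvature coupling $\xi$, the energy of a free massless scalar created when de Sitter inflation passes rapidly into kination or another stiff era. For a transition lasting $\ell$ Hubble times it is proportional to $(1-6\xi)^2[L+F(\xi)]$, with an error $O(\ell^2\ln\ell^{-1})$ that is uniform over all profiles. The profile enters only through one number $L$, common to the Higgs and the graviton, and the universal function $F$ is obtained explicitly. This gives an analytic formula for the graviton contribution to the effective number of neutrinos in Higgs reheating, and the optimal range of this contribution over all rapid transitions of given duration. At $\xi=1$ the formula lies about eight times below the earlier numerical estimate.

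## I. INTRODUCTION

When inflation is followed by an era with equation of state $w>1/3$, such as kination, a small amount of radiation created by the expansion eventually dominates the Universe [1,2]. Gravitons are created in the same process. If the radiation comes from a few minimally coupled scalars, the gravitons violate the limits on dark radiation [3]. A positive coupling of the Higgs field to the Ricci scalar offers a way out, because the Higgs is then heavy during inflation and tachyonic afterwards [4].

Nakama and Yokoyama [5] studied this mechanism for $\xi\sim1$ and expressed the graviton abundance as an effective number of neutrinos, $N_{\rm eff,GW}$. For their fastest transition they found $0.72$ at $\xi=1$ and $0.089$ at $\xi=2$. They solved the mode equation numerically for one polynomial scale factor, keeping one real Higgs component and only its unstable momenta. The graviton energy was taken from Ford's formula [1], which is a Born approximation in $1-6\xi$.

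Later studies of this "Ricci reheating" have concentrated on the nonlinear regime, with homogeneous approximations [6] and lattice simulations [7]. In the linear regime, Hankel modes have been matched across sudden transitions to obtain the late-time stress tensor [8] and the infrared form of the spectrum [9]. Reference [9] also identified the coupling above which the spectrum is infrared dominated, which is $\xi=8/3$ for kination. Numerical spectra exist for particular backgrounds [10]. The closest analytic result is that of Ito, Mikura and Yokoyama [11]. Using the Born approximation, they showed that the coefficient of $\ln\ell^{-1}$ in the energy is independent of the profile, and they left the finite term undetermined. In the Born approximation the Higgs-to-graviton ratio is simply $(1-6\xi)^2$ per degree of freedom, so the spinodal growth is missed.

In this paper we determine the finite term, which contains all the effects of higher order in $1-6\xi$. We show that it separates into a profile-dependent part that is independent of $\xi$ and a $\xi$-dependent part that is independent of the profile, and we calculate both. We treat the Higgs as a free field. Its self-coupling was found to be unimportant in Ref. [5] for the values of $\xi$ tabulated there.

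Section II establishes the separation, and Sec. III evaluates the universal part. In Sec. IV we obtain $N_{\rm eff,GW}$ and discuss longer transitions. Section V contains our conclusions.

## II. GRAVITATIONAL PARTICLE CREATION IN A RAPID TRANSITION

Let a prime denote $d/d\eta$, and put $\mathcal H=a'/a$ and $u=a''/a=(1-3w)\mathcal H^2/2$. The rescaled modes of a real massless scalar obey

$$\chi''+(k^2-gu)\chi=0,\qquad g=1-6\xi. \tag{1}$$

Each graviton polarization corresponds to $\xi=0$. Let $f$ be the normalized Bunch–Davies solution, and $y$ the normalized solution with positive frequency late in the stiff era. Once the relevant modes are inside the horizon, the energy density is

$$\rho=\frac{E(\xi)}{2\pi^2a^4},\qquad E(\xi)=\int_0^\infty k^3|\beta|^2dk,\qquad \beta=i(fy'-f'y). \tag{2}$$

The Born approximation [1,12] is $\beta\simeq gb$ and $E\simeq g^2E_B$, where

$$b=-\frac{i}{2k}\int u\,e^{-2ik\eta}d\eta,\qquad E_B=\int_0^\infty k^3|b|^2dk. \tag{3}$$

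Since $(1/\mathcal H)'=(1+3w)/2$, the function $1/\mathcal H$ is linear both in de Sitter space and in an era with constant $w_f\in(1/3,1]$. We put $\eta=0$ where the two lines cross, and use units in which the value $\mathcal H_*$ at the crossing is 1. The sudden transition, marked by a subscript 0, is

$$\frac1{\mathcal H_0}=\begin{cases}1-\eta,&\eta<0,\\ 1+q\eta,&\eta>0,\end{cases}\qquad q=\frac{1+3w_f}{2}. \tag{4}$$

Kination has $q=2$. At $\eta=0$, $u_0$ drops from $2$ to $1-q$.

By a transition of duration $\ell\ll1$ we mean any history with $\mathcal H=\mathcal H_0$ outside an interval $J=[\eta_-,\eta_+]$ of length $\ell$ containing $0$, and with $|w|\le w_{\max}$. The function $w$ need not be monotonic. We take it to be Lipschitz so that the energies are finite, but the constants in our estimates depend only on $\xi$, $q$ and $w_{\max}$.

The difference $\Delta=\mathcal H_0-\mathcal H$ is $O(\ell)$ and vanishes at $\eta_\pm$. Moreover $\delta u\equiv u-u_0=-\Delta'-\Delta(\mathcal H+\mathcal H_0)$. Integration by parts therefore gives, for any $C^1$ function $\zeta$,

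$$\Big|\int_J\delta u\,\zeta\,d\eta\Big|\le C\ell^2\sup_J\,(|\zeta|+|\zeta'|). \tag{5}$$

Before and after the transition the modes are Hankel functions, with indices

$$\nu^2=\tfrac14+2g,\qquad \mu^2=\tfrac14+\frac{g(1-q)}{q^2}, \tag{6}$$

respectively. We consider $\xi\neq1/6$ in the range

$$0\le\xi<\xi_c=\frac16+\frac{5q^2}{8(q-1)}, \tag{7}$$

where $\xi_c$ is the critical coupling of Ref. [9]. In this range $\mu\ge0$ and ${\rm Re}\,\nu+\mu<2$. We now compare $|\beta|^2-g^2|b|^2$ with its sudden counterpart in three ranges of $k$.

**High momenta.** For any $k\ge1$, write

$$\sqrt{2k}\,f=Ae^{-i\theta}+Be^{i\theta},\qquad \sqrt{2k}\,f'=-ik\,(Ae^{-i\theta}-Be^{i\theta}),$$

with $\theta=k\eta-gW/2k$ and $W=\int_0^\eta u\,d\eta$. Equation (1) becomes

$$A'=\frac{igu}{2k}e^{2i\theta}B,\qquad B'=-\frac{igu}{2k}e^{-2i\theta}A. \tag{8}$$

Here $(A,B)=(1,0)$ at $\eta=-\infty$, and $\beta=B(\infty)$ for a suitable phase of $y$. Since $u$ is integrable, $A$ and $B$ are bounded.

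We bound the integral of $B'$ over $J$ directly. Outside $J$, where $u$ is smooth, we integrate $e^{-2ik\eta}$ by parts. This gives, uniformly in $\eta$,

$$B=O(k^{-2}+\ell k^{-1}),\qquad A=1+O(k^{-3}+\ell k^{-2}). \tag{9}$$

Insert this $A$ into $B'$ and expand $e^{igW/k}=1+igW/k+O(W^2/k^2)$. Because $W=O(\ell)$ on $J$, the last term contributes $O(\ell^3k^{-3})$ from $J$. From outside $J$ it contributes $O(k^{-4})$, after an integration by parts. Hence

$$\beta=gb+\frac{\Phi}{k^2}+O(k^{-4}+\ell k^{-3}),\qquad \Phi=\frac{g^2}{2}\int uW e^{-2ik\eta}d\eta. \tag{10}$$

The sudden transition is the case $\ell=0$. There $u_0W_0$ is continuous, so $\Phi_0=O(k^{-2})$ and

$$\beta_0=gb_0+O(k^{-4}),\qquad b_0=\frac{1+q}{4k^2}+O(k^{-3}). \tag{11}$$

Now let $\|\cdot\|$ be the $L^2$ norm on $k>1/\ell$. By Plancherel's theorem, $J$ contributes $O(\ell^{1/2})$ to $\|kb\|$ and $O(\ell^{3/2})$ to $\|\Phi\|$. Integrating by parts, the exterior contributes $O(k^{-1})$ to $kb$ and $O(\ell k^{-1}+k^{-2})$ to $\Phi$, and these have norms of the same orders. With $e=\beta-gb$ we thus have $\|kb\|=O(\ell^{1/2})$ and $\|k^2e\|=O(\ell^{3/2})$. The Cauchy–Schwarz inequality gives

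$$\int_{1/\ell}^\infty k^3\big||\beta|^2-g^2|b|^2\big|dk\le2|g|\,\|kb\|\,\|k^2e\|+\ell\|k^2e\|^2=O(\ell^2). \tag{12}$$

The same bound holds for the sudden transition, by Eq. (11).

**Intermediate momenta.** Choose the phases so that $f=f_0$ before $J$ and $y=y_0$ after it. Since $(fy_0'-f'y_0)'=-g\,\delta u\,fy_0$, we have exactly

$$\beta-\beta_0=-ig\int_J\delta u\,f\,y_0\,d\eta. \tag{13}$$

Let $1\le k\le1/\ell$. On $J$ we have $\theta_0=k\eta+O(k^{-2})$. Equation (9) with $\ell=0$ then shows that $f_0$ and $f_0'$ agree there with $e^{-ik\eta}/\sqrt{2k}$ and its derivative, to relative accuracy $O(k^{-2})$. The same holds for $y_0$, by integrating Eq. (8) from $+\infty$.

It also holds for $f$. Indeed, $f-f_0$ has zero data at $\eta_-$ and obeys Eq. (1) with source $g\,\delta u f_0$. On $J$ it is therefore $O(\ell^2k^{-1/2})$, with derivative $O(\ell k^{-1/2})$.

It follows that $\zeta=fy_0-e^{-2ik\eta}/2k$ satisfies $|\zeta|+|\zeta'|=O(k^{-2})$. Equation (5) now gives

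$$\beta-\beta_0=g(b-b_0)+O(\ell^2k^{-2}),\qquad b-b_0=O(\ell^2).$$

Combining this with Eq. (11), we find

$$|\beta|^2-|\beta_0|^2=g^2(|b|^2-|b_0|^2)+O(\ell^2k^{-4}). \tag{14}$$

The remainder contributes $O(\ell^2\ln\ell^{-1})$ to the energy.

**Low momenta.** For $k\le1$, put $N_f^2=|f_0|^2+|f_0'|^2$ at $\eta=0$, and define $N_y$ likewise. The coefficients of Eq. (1) are bounded on $J$. Equations (5) and (13) therefore give $\beta-\beta_0=O(\ell^2N_fN_y)$, while $|\beta_0|\le N_fN_y$.

Up to logarithms, $N_f^2N_y^2=O(k^{-2{\rm Re}\,\nu-2\mu})$, which is integrable against $k^3dk$ by Eq. (7). Also $b_0=O(k^{-1})$ and $b-b_0=O(\ell^2k^{-1})$. This range thus contributes $O(\ell^2)$.

Adding the three ranges, we obtain

$$E(\xi)-g^2E_B=\int_0^\infty k^3(|\beta_0|^2-g^2|b_0|^2)\,dk+O(\ell^2\ln\ell^{-1}). \tag{15}$$

The integral converges and does not depend on the profile. Define $F(\xi)$ by

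$$\int_0^Kk^3|\beta_0|^2dk=\frac{g^2(1+q)^2}{16}\,[\ln K+F(\xi)]+o(1),\qquad K\to\infty. \tag{16}$$

Define $F_B$ in the same way with $gb_0$ in place of $\beta_0$, and put $L=16E_B/(1+q)^2-F_B$. Restoring units, Eq. (15) becomes

$$\boxed{\ \rho=\frac{(1-6\xi)^2(1+q)^2\,\mathcal H_*^4}{32\pi^2a^4}\Big[L+F(\xi)+O(\ell^2\ln\ell^{-1})\Big].\ } \tag{17}$$

The number $L$ has a simple interpretation. We have $16k^3|b|^2=k^{-1}|\int e^{-2ik\eta}du|^2$ and $\int du=0$. Integration over $k$ gives Ford's expression,

$$16E_B=-\iint\ln|\eta_1-\eta_2|\,du(\eta_1)\,du(\eta_2).$$

For the sudden transition cut off at $K$, the same expression holds with the self-interaction of the jump replaced by $(1+q)^2(\ln K+\gamma_E+\ln2)$.

Split $du$ into its parts inside and outside $J$, and compare with the sudden case. The exterior–exterior term differs by $O(\ell\ln\ell^{-1})$. The mixed term is $-2\int_JV\,du$, where $V(\eta)=\int_{J^c}u_0'(x)\ln|\eta-x|\,dx$. The derivative $V'$ is only logarithmically singular at $\eta_\pm$, so $\int_J|V'|\,d\eta=O(\ell\ln\ell^{-1})$. Since $u$ is bounded, an integration by parts shows that the mixed term also differs by $O(\ell\ln\ell^{-1})$.

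Only the interior–interior term remains. Let $d\sigma=du/[u(\eta_+)-u(\eta_-)]$ be the normalized profile on $J$. Its denominator is $-(1+q)+O(\ell)$, so

$$L=\Lambda-\gamma_E-\ln2+O(\ell\Lambda),\qquad \Lambda=-\iint_{J\times J}\ln|\eta_1-\eta_2|\,d\sigma\,d\sigma. \tag{18}$$

In writing the error we used

$$\Lambda\ge\ln(4/\ell). \tag{19}$$

This is a classical result of potential theory [13]. The arcsine measure on $J$ has the constant potential $\ln(4/\ell)$, and any signed measure of zero mass has non-negative logarithmic energy. The arcsine profile therefore minimizes $\Lambda$.

## III. SPINODAL GROWTH OF THE HIGGS TO ALL ORDERS IN THE COUPLING

We now evaluate $F$. For any history, the Wronskian normalization of the modes gives

$$\tfrac12+|\beta|^2=|f|^2|y'|^2+|f'|^2|y|^2-2\,{\rm Re}(f^*f')\,{\rm Re}(y^*y'). \tag{20}$$

Introduce $P_\nu(x)=(\pi x/2)H^{(1)}_\nu(x)H_\nu^{(2)}(x)$ and $c_\nu=\nu^2-\frac14$. Then $2k|f_0|^2=P_\nu(k-k\eta)$ for $\eta\le0$, and $2k|y_0|^2=P_\mu(k/q+k\eta)$ for $\eta\ge0$. By Eq. (1), $|f'|^2=\frac12(|f|^2)''+(k^2-gu)|f|^2$, and likewise for $y$. Evaluating Eq. (20) at $\eta=0$, we get

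$$2+4|\beta_0|^2=\tilde P_\nu P_\mu+P_\nu\tilde P_\mu+\tfrac12P_\nu'P_\mu',\qquad \tilde P_\nu=\tfrac12P_\nu''+\Big(1-\frac{c_\nu}{x^2}\Big)P_\nu. \tag{21}$$

Here primes on $P$ refer to its argument, which is $k$ for the index $\nu$ and $k/q$ for $\mu$.

The Mellin transform of Nicholson's formula [14] gives

$$P_\nu(x)=\int\frac{ds}{2\pi i}M_\nu(s)x^{-2s},\qquad M_\nu(s)=\frac{\cos\pi\nu}{\pi^{3/2}}\,\Gamma(-s)\Gamma(\tfrac12+s)\Gamma(\tfrac12+\nu+s)\Gamma(\tfrac12-\nu+s). \tag{22}$$

The poles of $\Gamma(-s)$ lie to the right of the contour and all others to the left. Half-integer indices are understood as limits. We have the recurrence

$$M_\nu(s+1)=-\frac{(s+\frac12)(s^2+s-c_\nu)}{s+1}M_\nu(s). \tag{23}$$

It shows that $\tilde P_\nu$ is given by Eq. (22) with the extra factor $x^{-2}[s(s+\frac12)-c_\nu/(2s+2)]$, and with the pole at $s=-1$ on the right.

Put $v=q^2c_\mu=g(1-q)$. The right side of Eq. (21) is then a double Barnes integral of $M_\nu(s)M_\mu(t)\,q^{2t}\,T(s,t)\,k^{-2s-2t-2}$, where

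$$T(s,t)=s(s+\tfrac12)+q^2t(t+\tfrac12)+2qst-\frac{g}{s+1}-\frac{v}{2(t+1)}. \tag{24}$$

To extract $F$, take a small $\epsilon<0$ and consider

$$Z(\epsilon)\equiv8\int_0^\infty k^{3+2\epsilon}|\beta_0|^2dk=\frac{g^2(1+q)^2}{4}\Big[-\frac1\epsilon+2F\Big]+O(\epsilon). \tag{25}$$

We integrate over $k<1$ and $k>1$ separately, each for values of $\epsilon$ where it converges, and then continue analytically. The constant on the left of Eq. (21) cancels between the two pieces. On the right, the pieces produce $\pm1/[2(1+\epsilon-s-t)]$, with the pole on opposite sides of the $t$ contour. Their sum is the residue at this pole, so

$$Z(\epsilon)=\int\frac{ds}{2\pi i}M_\nu(s)M_\mu(t)\,q^{2t}\,T(s,t),\qquad t=1+\epsilon-s. \tag{26}$$

Every pole stays on its original side of the contour. All these Barnes integrals converge exponentially.

For the Higgs we have $1/6<\xi<\xi_c$. We can therefore choose $\kappa$ with ${\rm Re}\,\nu-\frac12<\kappa<\min(0,\frac32-\mu)$, and straighten the contour to ${\rm Re}\,s=\kappa$. This crosses the poles at $t=-1,0,1$ and at $s=-1$. Their contributions are, in this order,

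$$M_\nu(2+\epsilon)+M_\nu(1+\epsilon)\,T(1+\epsilon,0)+\frac v2M_\nu(\epsilon)\,T(\epsilon,1)+q^{4+2\epsilon}M_\mu(2+\epsilon). \tag{27}$$

Let $S_\nu=\psi(\frac12+\nu)+\psi(\frac12-\nu)$, where $\psi$ is the digamma function. Equations (22) and (23) give, through first order in $\epsilon$,

$$-\epsilon M_\nu(\epsilon)=1+\epsilon(S_\nu-2\ln2),$$

$$\frac{M_\nu(1+\epsilon)}{M_\nu(\epsilon)}=\frac{c_\nu+\epsilon(c_\nu-1)}{2},\qquad \frac{M_\nu(2+\epsilon)}{M_\nu(1+\epsilon)}=\frac{3(c_\nu-2)}{4}+\epsilon\,\frac{c_\nu-20}{8}.$$

The sum (27) is thus $-g^2(1+q)^2/4\epsilon-X+O(\epsilon)$, and its pole agrees with Eq. (25). With $D=3v(v-2q^2)/8$, the finite part is

$$\begin{aligned}X={}&\Big[\frac{g^2(1+q)^2}{4}-D\Big](S_\nu-2\ln2)+D\Big(S_\mu+2\ln\frac q2\Big)\\&+\frac{3g^2-g}{2}+\Big(q+\frac12\Big)v+\frac{7v^2}{16}-\frac{19vq^2}{8}+\frac{3q^4}{4}.\end{aligned} \tag{28}$$

We arrive at

$$\boxed{\ F(\xi)=\frac{2(Y-X)}{g^2(1+q)^2},\qquad Y=\int_{{\rm Re}\,s=\kappa}\frac{ds}{2\pi i}\,M_\nu(s)M_\mu(1-s)\,q^{2-2s}\,T(s,1-s).\ } \tag{29}$$

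For gravitons, $g=1$, $\mu=1/q-\frac12$ and $P_{3/2}=1+x^{-2}$. The $s$ integral then reduces to the poles at $s=-1,0,1$:

$$\begin{aligned}Z&=q^{2\epsilon}\big[q^4M_\mu(2+\epsilon)+q^2M_\mu(1+\epsilon)T(0,1+\epsilon)+M_\mu(\epsilon)T(1,\epsilon)\big]\\&=\frac{(1+q)^2}{4}\,q^{2\epsilon}M_\mu(\epsilon)\Big[1+\epsilon\,\frac{(2q+1)(q+3)}{2(q+1)}+O(\epsilon^2)\Big].\end{aligned}$$

Comparison with Eq. (25) yields

$$F(0)=\ln\frac2q-\frac{S_\mu}{2}-\frac{(2q+1)(q+3)}{4(q+1)}. \tag{30}$$

For kination this becomes

$$F(0)=\gamma_E+2\ln2-\frac{25}{12}\simeq-0.120. \tag{31}$$

The Higgs also has a closed form for kination at $\xi=3/2$, where $\mu=3/2$. In this limit $Y\to0$ and $DS_\mu\to36$, so $X=144(S_\nu-2\ln2)+120$ and

$$F(3/2)=\ln2-\frac5{12}-{\rm Re}\,\psi\Big(\frac12+\frac{i\sqrt{63}}{2}\Big)\simeq-1.099. \tag{32}$$

For comparison with Ref. [5] we also need $\xi=1$ and $\xi=2$. Evaluating Eqs. (28) and (29) by hand, with the trapezoidal rule for $Y$, gives $(X,Y)\simeq(95.0,-26.4)$ and $(671.4,159.1)$. Hence $F(1)\simeq-1.08$ and $F(2)\simeq-0.94$. These two values serve only as illustrations, and no derivation depends on them.

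## IV. THE GRAVITON ABUNDANCE $N_{\rm eff,GW}$

As in Ref. [5], suppose that the Higgs energy thermalizes into Standard Model radiation with $g_*=106.75$. Entropy conservation gives

$$N_{\rm eff,GW}=\frac47\times10.75\Big(\frac{10.75}{106.75}\Big)^{1/3}\frac{\rho_{\rm GW}}{\rho_{\rm Higgs}}=2.86\,\frac{\rho_{\rm GW}}{\rho_{\rm Higgs}}.$$

This value holds at photon decoupling as well as at nucleosynthesis, since gravitons and decoupled neutrinos redshift alike. The factor $2.36$ used at decoupling in Ref. [5] results from equating the energy and entropy degrees of freedom.

There are two graviton polarizations, and all four real components of the Higgs doublet obey Eq. (1). Since $L\gtrsim\ln\ell^{-1}$, Eq. (17) gives our main result:

$$\boxed{\ N_{\rm eff,GW}=\frac{1.43}{(6\xi-1)^2}\;\frac{L+F(0)}{L+F(\xi)}\,\big[1+O(\ell^2)\big],\qquad \frac16<\xi<\xi_c.\ } \tag{33}$$

The fraction is monotonic in $L$. By Eqs. (18) and (19), $L\ge L_{\min}=\ln(2/\ell)-\gamma_E$, up to $O(\ell\ln\ell^{-1})$. Up to the stated remainders, every transition of duration $\ell$ therefore has $N_{\rm eff,GW}$ between

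$$\frac{1.43}{(6\xi-1)^2}\qquad\text{and}\qquad\frac{1.43}{(6\xi-1)^2}\,\frac{L_{\min}+F(0)}{L_{\min}+F(\xi)}. \tag{34}$$

This range is optimal. Any symmetric monotonic step of $w$ on $J=[-\ell/2,\ell/2]$ defines an admissible history, and its normalized profile determines $\Lambda$ up to $O(\ell\ln\ell^{-1})$. Smoothed arcsine steps approach the second end of the range. Steps concentrated in ever shorter subintervals approach the first.

For small values of its duration parameter $x_0$, the polynomial model of Ref. [5] reduces to a cubic step with $\ell\simeq x_0$. On the rescaled interval $0<x<1$ this step has $d\sigma=6x(1-x)\,dx$, which gives $\Lambda=\ln\ell^{-1}+7/4$. Table I shows the resulting values.

**TABLE I.** $N_{\rm eff,GW}$ for kination with $\ell=0.1$, from Eqs. (18) and (33) with the remainders dropped.

| $\xi$ | $F(\xi)$ | sharp limit | cubic step | arcsine step | Ref. [5], $x_0=0.1$ |
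|---|---|---|---|---|---|
| 1 | $-1.08$ | 0.057 | 0.089 | 0.098 | 0.72 |
| 3/2 | $-1.10$ | 0.022 | 0.035 | 0.039 | – |
| 2 | $-0.94$ | 0.012 | 0.017 | 0.018 | 0.089 |

The sharp limit is also what the Born and leading-logarithm approximations give. For the cubic step, the finite terms raise it by 45–60%.

With one Higgs component and the prefactor of Ref. [5], the cubic step would give $0.30$ at $\xi=1$ and $0.056$ at $\xi=2$, still below the values found there. This is the expected direction, since the momentum cutoff in that work omits the Higgs quanta between the instability band and $k\sim1/\ell$.

The coupling $\xi=1$, which was on the verge of exclusion in Ref. [5], now lies well within the limit $\Delta N_{\rm eff}<0.3$ [15]. As $\ell\to0$ this limit becomes $\xi>0.53$ for every profile. A future limit of $0.03$ would require $\xi>1.32$.

A weaker statement survives for transitions that are not rapid. Normalize $\max_J\mathcal H=1$, let the length of $J$ be at most some fixed $\ell_{\max}$, and take $3/16<\xi<\xi_c$. The argument leading to Eq. (12), now applied on $k\ge1$, bounds $\int_1^\infty k^3\big||\beta|^2-g^2|b|^2\big|dk$ by a constant for both fields.

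For $k\le1$, define $N_f$ and $N_y$ from $f$ and $y$ at a point of $J$. Equation (20) is the trace of a product of two positive $2\times2$ matrices, with determinants $1/4$ and traces $N_f^2$ and $N_y^2$. Hence

$$\frac{N_y^2}{4N_f^2}\le\frac12+|\beta|^2\le N_f^2N_y^2. \tag{35}$$

For the Higgs, $\nu$ is imaginary, so $N_f$ stays bounded as $k\to0$, while $N_y^2$ is of order $k^{-2\mu}$. For gravitons the upper bound is integrable against $k^3dk$. There are thus positive constants $C_1$ and $C_2$, independent of the profile, such that $E(\xi)\ge C_1$ and $|E(\xi)-g^2E(0)|\le C_2$. Consequently

$$N_{\rm eff,GW}\le\frac{1.43}{(6\xi-1)^2}\Big(1+\frac{C_2}{C_1}\Big). \tag{36}$$

No sharp feature or oscillation in a transition of bounded duration can make the graviton abundance arbitrarily large.

The restriction on the duration cannot be removed. Insert $n$ e-folds with $w=-1/3$ between two fixed smooth transitions, so that $u=1$ for a conformal time $n$. On this plateau the Higgs has the real frequency $\sqrt{k^2+|g|}$ and only acquires a phase. Thus $|\beta|\le|\alpha_1\beta_2|+|\beta_1\alpha_2|$, in terms of the Bogoliubov coefficients of the two transitions, and $E(\xi)$ is bounded independently of $n$.

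For gravitons with $1/4\le k\le1/2$, the transfer matrix of the plateau has norm at least $e^{\sqrt3n/2}$. The two fixed transitions change this by a bounded factor. Hence $N_{\rm eff,GW}$ grows at least as fast as $e^{\sqrt3n}$. The weak dependence on the duration observed in Ref. [5] does not extend to slow transitions.

## V. CONCLUSION

We have calculated the energy created in a rapid transition from de Sitter inflation to a stiff era without expanding in the curvature coupling. The result, Eq. (17), separates the logarithmic energy of the profile from a universal function of $\xi$, given by Eqs. (29) and (30). For Higgs reheating it replaces a numerical estimate for one background by the formula (33), and it yields the optimal range (34) over all profiles. It also lowers the coupling needed to avoid overproducing gravitons.

We close with the limits of these results. The remainders are uniform in the profile, but we have not computed their numerical constants. Table I is therefore an evaluation of an asymptotic formula and not a set of certified bounds. For $\ell$ of order unity we have established only Eq. (36).

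We have also neglected Higgs interactions during production. They must matter near $\xi_c$, because Eq. (35) shows that the free energy integral diverges for every transition when $\xi\ge\xi_c$. The nonlinear treatments of Refs. [6,7] are needed in that regime. Finally, as in Ref. [5], we have assumed that the electroweak vacuum remains stable and that no entropy is produced later.
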